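\documentclass[]{iopart}
\begin{document}

\title[Quantum locking of a detuned cavity]
{Beating the phase-noise limit with quantum locking of a detuned cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum locking uses a local optomechanical sensor to remove
radiation-pressure noise from an interferometer, but it leaves the phase noise
of light untouched. We show that a single sensor can remove both noises if the
interferometer is detuned and its length is locked to the intracavity
intensity. With coherent light, the phase noise of a lossless interferometer
then vanishes at frequencies small compared to the cavity bandwidth. For an
overall detection efficiency $\eta$, it is multiplied by a factor which tends
to $4\eta(1-\eta)$ at large detuning. With an ideal sensor, this level can be
approached over any frequency band, even beyond the cavity bandwidth, where it
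lies below the optimum of internal squeezing. We prove that no device acting
on the mirrors or inside the cavity does better for the same intracavity
power, incident noise and losses. The noise reduction survives losses in the
sensor when the two cavities share a light mirror and have opposite detunings.
\end{abstract}

\section{Introduction}

Two quantum noises compete in an interferometric measurement. Phase
fluctuations of light blur the readout, and intensity fluctuations push the
mirrors. Their balance sets the standard quantum limit
\cite{Caves81,Jaekel90}. Squeezed light and frequency-dependent homodyne
detection overcome this limit \cite{Vyatchanin95,Kimble01}, by an amount which
depends on optical losses \cite{Miao19}. Parametric amplifiers placed inside
the interferometer improve the tolerance to losses. Korobko {\it et al} found
the optimum of this internal squeezing \cite{Korobko23}, and Vermeulen {\it et
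al} proposed a bidirectional version which reaches the limit set by internal
losses \cite{Vermeulen26}. In both cases the noise grows as the square of the
frequency beyond the cavity bandwidth, and radiation pressure has to be dealt
with separately.

Quantum locking, introduced by Courty, Heidmann and Pinard
\cite{Courty03a,Courty03b}, follows another route. A short cavity senses the
motion of a mirror, and a servo corrects it. Heidmann, Courty, Pinard and
Lebars showed that one sensor is enough for a whole Fabry-Perot cavity
\cite{Heidmann04}. They obtained an equivalent input noise
\begin{equation}
\Sigma_{\rm sig}=\frac{1}{4\xi_{\rm a}^2}+\frac{1}{\xi_{\rm b}^2},
\label{Equ_Known}
\end{equation}
where $\xi_{\rm a}$ and $\xi_{\rm b}$ are the optomechanical parameters of the
interferometer and of the sensor. Back-action has disappeared, but the phase
noise $1/4\xi_{\rm a}^2$ remains however good the sensor is. Later work for
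the space antenna DECIGO optimized the combination of the outputs
\cite{Yamada20} and detuned the sensors \cite{Yamada21,Tsuji23}, while the
main cavity stayed resonant. Detuning both has been mentioned as a possible
next step \cite{Diffraction25}.

In a detuned cavity, the signal also produces a force on the mirrors. The
optical bar and optical lever read this force with a local meter instead of
detecting the output light \cite{Braginsky97,Khalili02}, and they have been
studied with a light mirror and a back-action evading meter
\cite{Danilishin06}. The work closest to ours is that of Rehbein {\it et al}
\cite{Rehbein07}, who combined the output of a detuned interferometer with a
local meter and recognized this as a generalization of quantum locking. Their
meter is read on its phase quadrature, and its direct benefit is confined to
frequencies below the optical-spring resonance. It is also known that the
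mirror motion in a detuned interferometer acts as an internal squeezer, which
can cancel the quantum noise at one frequency \cite{Miao19}.

We show in this paper that quantum locking extends this cancellation to a
whole band. The sensor is used to give the cavity length a chosen response to
radiation pressure. For the right response, both the phase noise and the
back-action noise drop out of the measurement, up to a term fixed by losses.
This residual term is the lowest noise that quantum mechanics allows for the
given cavity.

Section \ref{Sec_Limits} describes a lossy detuned cavity and establishes two
lower bounds on its noise. The locking scheme is presented in section
\ref{Sec_Locking}. Section \ref{Sec_Phase} shows that it reaches the first
bound within the cavity bandwidth, and section \ref{Sec_Sensor} includes
losses in the sensor. In section \ref{Sec_Band} we reach the second bound over
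an arbitrary band.

\section{Quantum limits in a lossy cavity}
\label{Sec_Limits}

As in \cite{Heidmann04}, we model the interferometer by a single-ended cavity,
and we linearize the fluctuations. Let $\gamma$ be the decay rate of the field
through the coupling mirror, $\ell\gamma$ the decay rate due to internal
losses, and $\psi\gamma$ the detuning. For a Fourier frequency $\Omega$ we set
\begin{equation}
\omega=\Omega/\gamma,\qquad s=1+\ell-i\omega .
\end{equation}
We call $p$ and $q$ the quadratures parallel and orthogonal to the mean
intracavity field. In the single-mode approximation, and with the intracavity
quadratures scaled by $\sqrt{\gamma/2}$, the usual equations of a detuned
cavity \cite{Danilishin12} read
\begin{eqnarray}
sp+\psi q=p^{\rm in}+\sqrt{\ell}\,p^{\rm l}, \label{Equ_p}\\
sq-\psi p=q^{\rm in}+\sqrt{\ell}\,q^{\rm l}+\xi X, \label{Equ_q}\\
p^{\rm d}=2p-p^{\rm in}+\sqrt{\epsilon}\,p^{\rm v},\qquad
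q^{\rm d}=2q-q^{\rm in}+\sqrt{\epsilon}\,q^{\rm v}. \label{Equ_d}
\end{eqnarray}
The length variation $X$ contains the signal $X_{\rm sig}$ and the mirror
displacements. The radiation-pressure force is $F=\hbar\xi p$. The
optomechanical parameter is that of \cite{Heidmann04}, namely
$\hbar\xi^2=16{\cal F}P/\lambda c$, where $P$ is the intracavity power and
${\cal F}$ the finesse set by the coupling mirror. Unless stated otherwise,
schemes are compared at equal $\xi$, hence at equal intracavity power.

The quadratures $p^{\rm d}$ and $q^{\rm d}$ describe the reflected field after
a detection efficiency $1/(1+\epsilon)$, rescaled to unit gain. The
superscripts l and v label the vacuum fields which enter through internal and
detection losses, with spectra equal to 1. The incident field is Gaussian,
with white spectra $V$ for $q^{\rm in}$ and $V'$ for $p^{\rm in}$. These six
noises are uncorrelated, and coherent light has $V=V'=1$.

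We first determine what can be learned from the reflected field. We add
(\ref{Equ_q}) to $\mu$ times (\ref{Equ_p}), and use the result to eliminate
$q$ from (\ref{Equ_d}). For any complex numbers $\mu$ and $B$, this gives
\begin{equation}
\hat Y\equiv\frac{Aq^{\rm d}+Bp^{\rm d}}{\xi}=X+CF+\frac{n}{\xi},
\label{Equ_Y}
\end{equation}
where
\begin{eqnarray}
2A=s+\mu\psi,\qquad \Lambda\equiv\hbar\xi^2C=\psi-\mu s+2B,
\label{Equ_AC}\\
n=(1-A)q^{\rm in}+A\sqrt{\epsilon}\,q^{\rm v}+\sqrt{\ell}\,q^{\rm l}
\nonumber\\
\qquad{}+(\mu-B)p^{\rm in}+B\sqrt{\epsilon}\,p^{\rm v}
+\mu\sqrt{\ell}\,p^{\rm l}. \label{Equ_n}
\end{eqnarray}
The cavity thus measures the combination $X+CF$ of its length and of the force
it exerts, where $C$ has the dimension of a compliance. This identity holds
whatever the mirror motion. When $B/A=\cot\theta$ is real, $\hat Y$ is the
filtered photocurrent of a homodyne detection of angle $\theta$. Completing
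the squares, the spectrum of $n$ is
\begin{equation}
S=N+(V+\epsilon)|A-\tau|^2+N'|\mu|^2+(V'+\epsilon)|B-\tau'\mu|^2,
\label{Equ_S}
\end{equation}
with
\begin{equation}
\tau=\frac{V}{V+\epsilon},\qquad
N=\ell+\epsilon\tau=\ell+\frac{V\epsilon}{V+\epsilon},
\label{Equ_N}
\end{equation}
and the same definitions for $\tau'$ and $N'$ in terms of $V'$.

For coherent light, all losses can be gathered in one efficiency
$\eta=1/[(1+\ell)(1+\epsilon)]$. Indeed, dividing $\psi$, $\omega$, $\xi^2$,
$A$ and $B$ by $1+\ell$ leaves $C$ and $S/\xi^2$ unchanged, and brings
(\ref{Equ_AC}) and (\ref{Equ_S}) to the case
\begin{equation}
\ell=0,\qquad \tau=\tau'=\eta,\qquad N=N'=1-\eta,\qquad V+\epsilon=1/\eta .
\label{Equ_Coh}
\end{equation}
We use this normalization whenever the light is coherent.

We now look for the best sensitivity that any apparatus could reach. The
apparatus may act on the mirrors, process the field $(p^{\rm d},q^{\rm d})$,
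and use feedback. It need not be linear or Gaussian. We only assume that its
initial state is independent of the signal and of the six noises, and that it
delivers an unbiased estimator $\hat X_{\rm sig}$ with a noise spectrum
$\Sigma_{\rm sig}$. We use the quantum Cram\'er-Rao inequality for waveforms
\cite{Tsang11}, together with the idea of transferring the signal to the noise
fields \cite{Escher11,Demkowicz12}.

Assume that some loss is present, so that $N'>0$, and define
\begin{equation}
E=\frac{4}{V+\epsilon}+\frac{\psi^2}{N'} .
\end{equation}
Let $u$ be either $0$ or $(s-2\tau)^*/E$. In both cases
\begin{equation}
S_u\equiv N+(s-2\tau)u=N+E|u|^2 .
\end{equation}
Take a smooth real waveform $g(t)$ of finite duration, and consider the
following shifts, all in units of $\vartheta g[\Omega]$ with $\vartheta$ real:
\begin{eqnarray}
\delta q^{\rm in}=\tau(\epsilon-2u),\qquad
\delta q^{\rm v}=\sqrt{\epsilon}\,\frac{V+2u}{V+\epsilon},\qquad
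\delta q^{\rm l}=\sqrt{\ell}, \nonumber\\
(\delta p^{\rm in},\delta p^{\rm v},\delta p^{\rm l})
=-\frac{\psi u}{N'}\,(\epsilon\tau',\sqrt{\epsilon}\,\tau',\sqrt{\ell}),
\label{Equ_Shift}\\
\delta p=0,\qquad \delta q=-u,\qquad \delta X_{\rm sig}=-S_u/\xi .
\nonumber
\end{eqnarray}
They are real polynomials in $i\omega$, so that they describe real waveforms
of finite duration. Substitution shows that they preserve (\ref{Equ_p}) and
(\ref{Equ_q}), and that they leave $p^{\rm d}$, $q^{\rm d}$ and $F$ unchanged.
The apparatus has access to nothing else. It therefore cannot distinguish the
signal $\vartheta S_ug/\xi$ from a situation without signal in which the six
noises are displaced according to (\ref{Equ_Shift}).

Denote these noises by $x_j$, their spectra by $V_j$, and their displacements
by $\vartheta d_j(t)$. At $\vartheta=0$, the derivative of their Gaussian
Wigner function with respect to $\vartheta$ is that function multiplied by
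$L=\sum_j\int dt\,d_jx_j/V_j$. Since $L$ is linear, the density operator obeys
$d\varrho/d\vartheta=(L\varrho+\varrho L)/2$. The shifts (\ref{Equ_Shift})
satisfy $\sum_j|\delta x_j|^2/V_j=N+E|u|^2$, so that
\begin{equation}
\langle L^2\rangle=I\equiv\int\frac{d\Omega}{2\pi}\,S_u|g|^2 .
\end{equation}
Now let $O=\int dt\,g\hat X_{\rm sig}$. As the estimator is unbiased,
${\rm Re}\langle LO\rangle=d\langle O\rangle/d\vartheta=I/\xi$. The
Cauchy-Schwarz inequality then gives
\begin{equation}
\int\frac{d\Omega}{2\pi}\,\Sigma_{\rm sig}|g|^2=\langle O^2\rangle
\geq\frac{I}{\xi^2}.
\end{equation}
The spectrum of $g$ can be concentrated around any frequency, so that
$\xi^2\Sigma_{\rm sig}\geq S_u$.

The choice $u=(s-2\tau)^*/E$ yields the limit for any apparatus which acts on
the cavity through its mirrors,
\begin{equation}
\xi^2\Sigma_{\rm sig}\geq N+\frac{|s-2\tau|^2}{E}
=(1-\eta)\,\frac{1+\psi^2+\omega^2}{\psi^2+4\eta(1-\eta)},
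\label{Equ_Bound1}
\end{equation}
where the last form is for coherent light. At resonance it equals
$(1+\omega^2)/4\eta$, which is the ordinary phase noise. No sensor can
therefore lower the first term of (\ref{Equ_Known}) as long as the
interferometer is resonant.

For $u=0$, both intracavity quadratures are unchanged. The argument then
remains valid if we add to (\ref{Equ_p}) and (\ref{Equ_q}) any coupling of $p$
and $q$ to a device inside the cavity, such as a nonlinear crystal. For every
such device and every detuning,
\begin{equation}
\xi^2\Sigma_{\rm sig}\geq N .
\label{Equ_Bound2}
\end{equation}
The value $N$ was found in \cite{Korobko23} as the optimum of internal
squeezing at zero frequency. The present derivation makes it a bound for all
devices and all frequencies.

\section{Quantum locking of a detuned cavity}
\label{Sec_Locking}

We keep the geometry of \cite{Heidmann04}. The interferometer cavity $a$ lies
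between an input mirror $i$ and an end mirror $m$. The sensor cavity $b$ lies
between $m$ and a reference mirror $r$. Each cavity obeys equations
(\ref{Equ_p})--(\ref{Equ_d}) with its own parameters and independent noises,
and
\begin{equation}
X_{\rm a}=X_{\rm sig}+X_{\rm m}-X_{\rm i},\qquad
X_{\rm b}=X_{\rm r}-X_{\rm m}.
\end{equation}
The mirrors are suspended, with susceptibilities $\chi_j=-1/M_j\Omega^2$.
Leaving classical noise aside, their displacements are
\begin{equation}
X_{\rm i}=\chi_{\rm i}(F_{\rm fb}-F_{\rm a}),\qquad
X_{\rm m}=\chi_{\rm m}(F_{\rm a}-F_{\rm b}),\qquad
X_{\rm r}=\chi_{\rm r}F_{\rm b},
\end{equation}
where $F_{\rm fb}$ is the force applied by the servo.

Each reflected beam is sent to a homodyne detector. The force $F_{\rm fb}$ is
known, and we form the estimator
\begin{equation}
\hat X_{\rm sig}=\hat Y_{\rm a}+G\hat Y_{\rm b}+\chi_{\rm i}F_{\rm fb},
\label{Equ_Est}
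\end{equation}
with a real gain $G$ which may depend on frequency. According to
(\ref{Equ_Y}), $F_{\rm a}$ enters this estimator with the coefficient
$C_{\rm a}+\chi_{\rm i}-(G-1)\chi_{\rm m}$, and $F_{\rm b}$ with the
coefficient $GC_{\rm b}+G\chi_{\rm r}+(G-1)\chi_{\rm m}$. Both vanish if
\begin{equation}
C_{\rm a}=(G-1)\chi_{\rm m}-\chi_{\rm i},\qquad
GC_{\rm b}=-(G-1)\chi_{\rm m}-G\chi_{\rm r}.
\label{Equ_Cond}
\end{equation}
The estimator is then $X_{\rm sig}+n_{\rm a}/\xi_{\rm a}+Gn_{\rm b}/\xi_{\rm
b}$, and its noise is
\begin{equation}
\Sigma_{\rm sig}=\frac{S_{\rm a}}{\xi_{\rm a}^2}
+G^2\frac{S_{\rm b}}{\xi_{\rm b}^2}.
\label{Equ_Sum}
\end{equation}
The optical springs of both cavities are fully included, since we made no
assumption on $F_{\rm a}$ and $F_{\rm b}$.

This noise does not depend on the servo, a property already established in
\cite{Rehbein07,Yamada20}. Some servo is needed because optical springs are
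unstable, and a stabilizing one always exists. The fields are damped when the
mirrors are fixed, so that every undamped mode can be observed with
arbitrarily weak position probes and controlled by forces on the mirrors. The
imprecision of these probes is harmless, because the applied forces are
recorded and subtracted as in (\ref{Equ_Est}). The estimator is computed from
the records, so its filters need not be causal.

The scheme is most easily understood for the feedforward
$\chi_{\rm i}F_{\rm fb}=-G\hat Y_{\rm b}$. The interferometer output
$\hat Y_{\rm a}$ is then the estimator itself, and
\begin{equation}
X_{\rm m}-X_{\rm i}=-C_{\rm a}F_{\rm a}+Gn_{\rm b}/\xi_{\rm b}.
\end{equation}
The locking of \cite{Heidmann04} is the case $C_{\rm a}=0$, where the length
is frozen. Any other real value of $C_{\rm a}$ can be obtained by changing
$G$. The length then follows the intracavity intensity without inertia, as the
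optical length of a Kerr cavity does \cite{Rehbein05}. This relies on the
known equivalence between a homodyne angle and a virtual rigidity
\cite{Danilishin12}. Here the rigidity is produced by the sensor and
experienced by the interferometer.

\section{Phase-noise cancellation}
\label{Sec_Phase}

In this section and the next, the light is coherent and we take the limit of
large cavity bandwidths ($\omega\to0$), as in \cite{Heidmann04}. We first
minimize the noise of one cavity for a given real $C$. Let
\begin{equation}
k=2\eta-1,\qquad W=\psi^2+4\eta(1-\eta),\qquad
R=\frac{1+\psi^2}{W}=1+\frac{k^2}{W}.
\end{equation}
In terms of the real variables $\alpha=\mu-k\psi/W$ and $\beta=B-\eta\mu$,
equations (\ref{Equ_AC}) and (\ref{Equ_S}) become
\begin{equation}
S=(1-\eta)R+\frac{W\alpha^2+4\beta^2}{4\eta},\qquad
\Lambda=\psi R+k\alpha+2\beta .
\end{equation}
By the Cauchy-Schwarz inequality,
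$(\Lambda-\psi R)^2\leq R\,(W\alpha^2+4\beta^2)$. Equality holds for
\begin{equation}
\mu=\frac{k\Lambda}{1+\psi^2},\qquad
\cot\theta=\frac{\Lambda-\psi+\mu}{1+\mu\psi}.
\label{Equ_Angle}
\end{equation}
With this homodyne angle, the cavity measures $X+CF$ with a noise
\begin{equation}
S/\xi^2=z+f\,(C-\kappa)^2,
\label{Equ_Parab}
\end{equation}
where
\begin{equation}
z=\frac{(1-\eta)R}{\xi^2},\qquad
f=\frac{\hbar^2\xi^2}{4\eta R},\qquad
\kappa=\frac{\psi R}{\hbar\xi^2}.
\label{Equ_zfk}
\end{equation}
At resonance, $z=1/4\eta\xi^2$ is the phase noise, $f=(1-\eta)\hbar^2\xi^2$ is
the part of the force noise hidden by losses, and $\kappa=0$. These resonant
values also hold for $\eta=1$, as is seen by inserting (\ref{Equ_Angle}) in
(\ref{Equ_S}). A detuning lowers the minimum of the parabola
(\ref{Equ_Parab}) and moves it away from $C=0$.

Equations (\ref{Equ_Cond}), (\ref{Equ_Sum}) and (\ref{Equ_Parab}) give the
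sensitivity for arbitrary masses, detunings and losses,
\begin{eqnarray}
\Sigma_{\rm sig}=z_{\rm a}+G^2z_{\rm b}
+f_{\rm a}\left[(G-1)\chi_{\rm m}-\chi_{\rm i}-\kappa_{\rm a}\right]^2
\nonumber\\
\qquad{}+f_{\rm b}\left[(G-1)\chi_{\rm m}
+G(\chi_{\rm r}+\kappa_{\rm b})\right]^2 .
\label{Equ_General}
\end{eqnarray}
The coefficients of $G\hat Y_{\rm b}$ are linear in $G$ and $GC_{\rm b}$, so
that nothing is singular if $G$ vanishes at some frequency. We choose
\begin{equation}
G=1+\frac{\chi_{\rm i}+\kappa_{\rm a}}{\chi_{\rm m}},
\label{Equ_Gain}
\end{equation}
which sets $C_{\rm a}=\kappa_{\rm a}$ and cancels the third term. The
interferometer then sits at the minimum of its parabola at every frequency.
Its homodyne angle is constant,
\begin{equation}
\cot\theta_{\rm a}=\frac{(2\eta_{\rm a}-1)\psi_{\rm a}}
{\psi_{\rm a}^2+2(1-\eta_{\rm a})},
\end{equation}
so that its output needs no filter cavity. For the sensor, $\cot\theta_{\rm
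b}$ is a real rational function of $\Omega^2$ of degree at most two. An angle
whose cotangent is a real rational function of $\Omega^2$ of degree $d$ is
produced by $d$ lossless filter cavities in front of a fixed homodyne detector
\cite{Kimble01,Purdue02}. Two filters on the sensor beam are thus sufficient.

Let us now take the conditions of \cite{Heidmann04}, that is three mirrors of
mass $M$ and a resonant lossless sensor, for which $z_{\rm b}=1/4\xi_{\rm
b}^2$ and $f_{\rm b}=0$. With $\Omega_{\rm SQL}^2=2\hbar\xi_{\rm a}^2/M$, we
obtain
\begin{equation}
\Sigma_{\rm sig}=
\frac{(1-\eta_{\rm a})(1+\psi_{\rm a}^2)}
{\left[\psi_{\rm a}^2+4\eta_{\rm a}(1-\eta_{\rm a})\right]\xi_{\rm a}^2}
+\frac{1}{\xi_{\rm b}^2}
\left(1-\psi_{\rm a}R_{\rm a}\frac{\Omega^2}{\Omega_{\rm SQL}^2}\right)^2 .
\label{Equ_Main}
\end{equation}
Setting $\psi_{\rm a}=0$ and then $\eta_{\rm a}=1$ gives back
(\ref{Equ_Known}). For a lossless interferometer with any nonzero detuning,
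the first term vanishes. No quantum noise of beam $a$ is left, and the
remaining noise tends to zero as $\xi_{\rm b}$ increases.

With losses, the first term coincides with the bound (\ref{Equ_Bound1}). For
large $\xi_{\rm b}$, the scheme is therefore optimal at every detuning and
every efficiency among all devices acting on the mirrors. The ratio of this
term to the phase noise $1/4\eta_{\rm a}\xi_{\rm a}^2$ of the resonant
interferometer is
\begin{equation}
4\eta_{\rm a}\xi_{\rm a}^2z_{\rm a}
=1-\frac{(2\eta_{\rm a}-1)^2\psi_{\rm a}^2}
{\psi_{\rm a}^2+4\eta_{\rm a}(1-\eta_{\rm a})}.
\label{Equ_Ratio}
\end{equation}
Any detuning makes it smaller than 1, unless $\eta_{\rm a}=1/2$. In that case
the resonant cavity is already at the bound (\ref{Equ_Bound2}). For
$\psi_{\rm a}=1$, the reduction is 11~dB with 1\% loss and 5~dB with 5\% loss.
For this detuning $\psi_{\rm a}R_{\rm a}\leq2$, so that the second term of
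(\ref{Equ_Main}) does not exceed $1/\xi_{\rm b}^2$ for
$\Omega\leq\Omega_{\rm SQL}$. In the whole band dominated by radiation
pressure, the improvement over (\ref{Equ_Known}) thus requires no increase of
$\xi_{\rm b}$. At higher frequencies a stronger sensor is needed.

The lossless case has a simple interpretation. The detected quadrature
$p^{\rm d}+\psi q^{\rm d}$ is the intensity of the reflected beam, which
equals the incident intensity. The sensor supplies the intracavity intensity,
combined with the mirror motion in the proportion required by (\ref{Equ_Y}).
On the side of the resonance, the ratio of the two intensities determines the
cavity length, and the incident fluctuations cancel in this ratio. The
cancellation degrades smoothly with frequency. At any $\omega$, the choice
$\mu=1/\psi$, $A=1-i\omega/2$ and $B=A/\psi$ keeps the same $\theta_{\rm a}$
and $C_{\rm a}$, and gives $S_{\rm a}=\omega^2(1+\psi^{-2})/4$.

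\section{Locking with a lossy sensor}
\label{Sec_Sensor}

Losses in the sensor restore the last term of (\ref{Equ_General}). For the
gain (\ref{Equ_Gain}), this term is
$f_{\rm b}[\chi_{\rm i}+\kappa_{\rm a}+G(\chi_{\rm r}+\kappa_{\rm b})]^2$. It
contains the compliance $\kappa_{\rm a}$, which does not decrease with
frequency and can spoil the improvement. A real optical spring tolerates
losses better than a virtual one \cite{Khalili24}, and we use one in the
sensor to compensate $\kappa_{\rm a}$.

Equations (\ref{Equ_zfk}) imply
\begin{equation}
z_{\rm b}f_{\rm b}=\frac{\hbar^2(1-\eta_{\rm b})}{4\eta_{\rm b}},\qquad
\kappa_{\rm b}=\frac{\psi_{\rm b}z_{\rm b}}{\hbar(1-\eta_{\rm b})}.
\end{equation}
The product $z_{\rm b}f_{\rm b}$ does not depend on the detuning, so that
$\kappa_{\rm b}$ can be adjusted at no cost in noise. For any
$0<\eta_{\rm b}<1$ and any desired $z_{\rm b}$, the choice
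\begin{equation}
\psi_{\rm b}=-\hbar(1-\eta_{\rm b})\kappa_{\rm a}/z_{\rm b},\qquad
\xi_{\rm b}^2=(1-\eta_{\rm b})R_{\rm b}/z_{\rm b}
\label{Equ_Opposite}
\end{equation}
gives $\kappa_{\rm b}=-\kappa_{\rm a}$. Taking $M_{\rm i}=M_{\rm r}=M$, we
find
\begin{eqnarray}
\Sigma_{\rm sig}=z_{\rm a}+G^2z_{\rm b}
+f_{\rm b}\left[\frac{2+M_{\rm m}/M}{M\Omega^2}
-M_{\rm m}\Omega^2\kappa_{\rm a}^2\right]^2, \label{Equ_Lossy}\\
G=1+M_{\rm m}/M-M_{\rm m}\Omega^2\kappa_{\rm a}.
\end{eqnarray}
The compliance $\kappa_{\rm a}$ now appears only multiplied by the mass of the
shared mirror. As this mass decreases, the noise at each frequency tends to
\begin{equation}
\Sigma_{\rm sig}=z_{\rm a}+z_{\rm b}+\frac{4f_{\rm b}}{M^2\Omega^4},
\end{equation}
and the detuning of the interferometer costs no extra sensor noise. For
comparison, the scheme of \cite{Heidmann04} with the same $z_{\rm b}$ and
$f_{\rm b}$ corresponds to $G=2$, equal masses and no detuning in
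(\ref{Equ_General}). Its noise is
$1/4\eta_{\rm a}\xi_{\rm a}^2+4z_{\rm b}+9f_{\rm b}/M^2\Omega^4$.

As an example, take 5\% loss in each cavity, $\psi_{\rm a}=1$,
$M_{\rm m}=10^{-4}M$ and $z_{\rm b}=0.01/\xi_{\rm a}^2$. Equation
(\ref{Equ_Opposite}) gives $\psi_{\rm b}\simeq-8.4$ and
$\xi_{\rm b}^2\simeq5.1\,\xi_{\rm a}^2$. With
$x=\Omega^2/\Omega_{\rm SQL}^2$, the noise is
\begin{equation}
\xi_{\rm a}^2\Sigma_{\rm sig}\simeq0.084+0.010\,G^2
+1.32\left(1/x-5.65\times10^{-4}x\right)^2 .
\label{Equ_Example}
\end{equation}
With the same losses, no locking of a resonant interferometer can go below
0.263, even with a perfect sensor. The noise (\ref{Equ_Example}) is under this
floor from $1.7$ to $25\,\Omega_{\rm SQL}$, and under 0.11 from $3$ to
$14\,\Omega_{\rm SQL}$.

We have treated $\eta_{\rm b}$ as independent of frequency, which is an
idealization for lossy filter cavities. These filters can also be omitted. If
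the sensor is read on the fixed quadrature $p^{\rm d}$, then $A=0$ and
$\mu=-1/\psi_{\rm b}$. Equation (\ref{Equ_S}) again takes the form
(\ref{Equ_Parab}), now with
\begin{equation}
z_{\rm b}=\frac{1+(1-\eta_{\rm b})/\psi_{\rm b}^2}{\xi_{\rm b}^2},\qquad
f_{\rm b}=\frac{\hbar^2\xi_{\rm b}^2}{4\eta_{\rm b}},\qquad
\kappa_{\rm b}=\frac{\psi_{\rm b}-k_{\rm b}/\psi_{\rm b}}
{\hbar\xi_{\rm b}^2}.
\end{equation}
For $\kappa_{\rm b}=-\kappa_{\rm a}$, equation (\ref{Equ_Lossy}) holds with
these values. The product $z_{\rm b}f_{\rm b}$ is larger, which narrows the
useful band, but both homodyne angles are constant.

\section{Locking beyond the cavity bandwidth}
\label{Sec_Band}

We return to an interferometer with arbitrary $\omega$, losses and incident
squeezing, and we drop the index a on its optical parameters other than
$\xi_{\rm a}$. The sensor is resonant, lossless and of large bandwidth, as in
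\cite{Heidmann04}. The difficulty is that $s$ is now complex, whereas homodyne
detection of the two beams requires both $B/A$ and $C_{\rm a}$ to be real.

Both requirements are met by the following choice, where $\psi>0$ and
$\nu\geq0$ is a constant:
\begin{equation}
A=\tau-\frac{i\omega(1+\ell-\tau)}{s+\nu},\qquad
B=-\frac{\nu A}{\psi},\qquad \mu=\frac{2A-s}{\psi}.
\label{Equ_Wide}
\end{equation}
The homodyne angle of the interferometer is fixed, with
$\cot\theta_{\rm a}=-\nu/\psi$. Equation (\ref{Equ_AC}) gives
$\psi(\Lambda-\psi)=s^2-2A(s+\nu)$. The imaginary parts cancel, which leaves
\begin{equation}
\hbar\xi_{\rm a}^2C_{\rm a}=\psi
+\frac{(1+\ell)^2-2\tau(1+\ell+\nu)-\omega^2}{\psi}.
\end{equation}
The gain $G=1+(\chi_{\rm i}+C_{\rm a})/\chi_{\rm m}$ is then a real polynomial
in $\Omega^2$. The sensor angle, given by
$\cot\theta_{\rm b}=2\hbar\xi_{\rm b}^2C_{\rm b}$ and (\ref{Equ_Cond}), is
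rational of degree at most three in $\Omega^2$, and three filter cavities
produce it. The total noise (\ref{Equ_Sum}) is
$S_{\rm a}/\xi_{\rm a}^2+G^2/4\xi_{\rm b}^2$.

Consider any band $|\omega|\leq\omega_{\rm max}$ and take $\nu=\sqrt{\psi}$.
From (\ref{Equ_Wide}),
$|A-\tau|\leq(1+\ell)\omega_{\rm max}/\sqrt{\psi}$. It follows that
$B=O(\psi^{-1/2})$ and $\mu=O(\psi^{-1})$ for large $\psi$, uniformly over the
band. The last three terms of (\ref{Equ_S}) are thus $O(1/\psi)$, and
\begin{equation}
\Sigma_{\rm sig}=\frac{1}{\xi_{\rm a}^2}
\left[\ell+\frac{V\epsilon}{V+\epsilon}+O(1/\psi)\right]
+\frac{G^2}{4\xi_{\rm b}^2}.
\label{Equ_Ultimate}
\end{equation}
Once $\psi$ is chosen, $G$ is bounded over the band and does not depend on
$\xi_{\rm b}$, so that the last term can be made as small as desired. Quantum
locking therefore approaches the bound (\ref{Equ_Bound2}) uniformly over any
finite band, with radiation pressure included. The best possible sensitivity
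of the cavity is exactly $N/\xi_{\rm a}^2$.

At moderate detuning, a simple choice is $\nu=0$, for which the detector reads
$q^{\rm d}$. For coherent light, equation (\ref{Equ_S}) gives
\begin{eqnarray}
S_{\rm a}&=&1-\eta+\frac{(1-\eta)^2\omega^2}{\eta(1+\omega^2)}
+\frac{(2\eta-1+\omega^2)^2}{\psi^2(1+\omega^2)} \nonumber\\
&\leq&\frac{1-\eta}{\eta}+\frac{1+\omega^2}{\psi^2}.
\label{Equ_Moderate}
\end{eqnarray}

Table \ref{Tab_Compare} compares these results with other schemes applied to
the same cavity. The optimum of internal squeezing \cite{Korobko23}, which
assumes that back-action is evaded by other means, reads in our notation
\begin{equation}
\xi_{\rm a}^2\Sigma_{\rm sig}=N+(V+\epsilon)\,\omega^2/4 .
\end{equation}
The limit of (\ref{Equ_Ultimate}) is lower at every nonzero frequency. For
$\eta=0.9$ and $\omega=3$, resonant locking gives 2.8 and internal squeezing
2.6, whereas (\ref{Equ_Moderate}) gives 0.21 with $\psi=10$.

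\begin{table}
\caption{\label{Tab_Compare}Lowest noise of different schemes for a given
cavity with coherent light and efficiency $\eta$. Auxiliary devices are ideal
in all cases. The second line is (\ref{Equ_Bound1}) at large detuning with the
reflected light discarded.}
\begin{center}
\begin{tabular}{ll}
\hline
Scheme & $\xi_{\rm a}^2\Sigma_{\rm sig}$\\
\hline
Locking of a resonant cavity \cite{Heidmann04} & $(1+\omega^2)/4\eta$\\
Local meter alone, as in the optical bar \cite{Braginsky97} & $1$\\
Optimal internal squeezing \cite{Korobko23} & $1-\eta+\omega^2/4\eta$\\
Locking of a detuned cavity, equation (\ref{Equ_Ultimate}) & $1-\eta$\\
Bound for any device, equation (\ref{Equ_Bound2}) & $1-\eta$\\
\hline
\end{tabular}
\end{center}
\end{table}

The internal-loss limit of \cite{Miao19,Vermeulen26} is, to first order in the
losses, $\xi_{\rm a}^2\Sigma_{\rm sig}=\ell+\epsilon_{\rm s}(1+\omega^2)/4$.
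Here $\gamma$ refers to the arm cavity and $\epsilon_{\rm s}$ is the
round-trip loss in the signal-extraction cavity. An ideal squeezer and an
ideal output amplifier placed behind the same loss give
$V+\epsilon=\epsilon_{\rm s}$, hence $N\leq\ell+\epsilon_{\rm s}/4$. At equal
arm power, the locking thus removes the term in $\omega^2$. There is no
contradiction, because that limit assumes resonant arms which the signal
leaves through the input mirror. In our scheme it also leaves as a force.

\section{Conclusion}

The phase noise left by quantum locking is a consequence of operating the
interferometer at resonance. In a detuned cavity, a single sensor removes it
together with the back-action noise. The sensitivity is given by
(\ref{Equ_Main}) within the cavity bandwidth, and it can approach over any
band the limit $N/\xi_{\rm a}^2$, which no device acting on the same cavity
can surpass. Going further requires a smaller $N$, obtained with squeezed
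light, with better detection, or by closing the output port as in the optical
lever \cite{Danilishin06}. We have not determined the exact optimum when the
detuning is finite and $\omega$ is not small. The bound (\ref{Equ_Bound1})
still holds there, but Cram\'er-Rao bounds for waveforms are not always
attainable \cite{Gardner24,Ding26}.

The example of section \ref{Sec_Sensor} corresponds to laboratory powers. A
short cavity of finesse $10^5$ storing 90~W at 1064~nm has
$\hbar\xi_{\rm a}^2\simeq4.5\times10^5$~N/m. With outer mirrors of 10~kg and a
shared mirror of 1~g, $\Omega_{\rm SQL}/2\pi\simeq48$~Hz. A sensor of the same
finesse stores about 450~W for an incident power of 0.5~W. The quantum noise
is then at least 3.8~dB below the resonant floor from about 150 to 650~Hz,
with 5\% loss in both cavities and no squeezed light.

The method has three costs. First, a detuned cavity needs an incident power
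$1+\psi^2$ times larger to store the same power. If the incident power is
fixed instead, the flat limit of section \ref{Sec_Band} is not available, but
a gain remains at low frequency. With $D=4\eta(1-\eta)$, the ratio
(\ref{Equ_Ratio}) becomes $D(1+\psi^2)^2/(\psi^2+D)$. For $D<1/2$ its minimum
is $4D(1-D)$, which is 0.15 for 1\% loss. Second, a heavy mirror responds
weakly to a force at high frequency. With equal masses and large detuning,
$\xi_{\rm b}/\xi_{\rm a}$ must exceed about
$\psi\Omega^2/(\sqrt{N}\,\Omega_{\rm SQL}^2)$, and losses in the sensor must
be correspondingly small. For kilometric detectors at high frequency,
(\ref{Equ_Ultimate}) is thus a limit of principle. Third, we have computed
quantum noise only. Classical displacements of the mirrors add
$-X_{\rm i}+(1-G)X_{\rm m}+GX_{\rm r}$ to the estimator, and they must be kept
below the reduced quantum noise.

\section*{References}
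\begin{thebibliography}{99}

\bibitem{Caves81} Caves C M 1981 {\it Phys. Rev.} D {\bf 23} 1693

\bibitem{Jaekel90} Jaekel M T and Reynaud S 1990 {\it Europhys. Lett.}
{\bf 13} 301

\bibitem{Vyatchanin95} Vyatchanin S P and Zubova E A 1995 {\it Phys. Lett.} A
{\bf 201} 269

\bibitem{Kimble01} Kimble H J, Levin Y, Matsko A B, Thorne K S and Vyatchanin
S P 2001 {\it Phys. Rev.} D {\bf 65} 022002

\bibitem{Miao19} Miao H, Smith N D and Evans M 2019 {\it Phys. Rev.} X {\bf 9}
011053 (arXiv:1807.11734)

\bibitem{Korobko23} Korobko M, S\"udbeck J, Steinlechner S and Schnabel R 2023
Fundamental sensitivity limit of lossy cavity-enhanced interferometers with
external and internal squeezing, arXiv:2307.09130

\bibitem{Vermeulen26} Vermeulen S M, Koca U S and McCuller L 2026
Bidirectional internal squeezing for gravitational-wave detectors,
arXiv:2605.16512

\bibitem{Courty03a} Courty J-M, Heidmann A and Pinard M 2003 {\it Phys. Rev.
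Lett.} {\bf 90} 083601

\bibitem{Courty03b} Courty J-M, Heidmann A and Pinard M 2003 {\it Europhys.
Lett.} {\bf 63} 226 (arXiv:gr-qc/0301068)

\bibitem{Heidmann04} Heidmann A, Courty J-M, Pinard M and Lebars J 2004
Beating quantum limits in interferometers with quantum locking of mirrors
{\it J. Opt. B: Quantum Semiclass. Opt.} {\bf 6} S684

\bibitem{Yamada20} Yamada R {\it et al} 2020 Optimization of quantum noise by
completing the square of multiple interferometer outputs in quantum locking
for gravitational wave detectors, arXiv:2003.13202

\bibitem{Yamada21} Yamada R {\it et al} 2020 Reduction of quantum noise using
the quantum locking with an optical spring for gravitational wave detectors,
arXiv:2012.11074

\bibitem{Tsuji23} Tsuji K {\it et al} 2023 Optimization of quantum noise in
space gravitational-wave antenna DECIGO with optical-spring quantum locking
considering mixture of vacuum fluctuations in homodyne detection,
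arXiv:2310.15522

\bibitem{Diffraction25} Umemura K {\it et al} 2025 Quantum noise from vacuum
field injection in optical cavities with diffraction-related loss,
arXiv:2505.04630

\bibitem{Braginsky97} Braginsky V B, Gorodetsky M L and Khalili F Ya 1997
{\it Phys. Lett.} A {\bf 232} 340

\bibitem{Khalili02} Khalili F Ya 2002 {\it Phys. Lett.} A {\bf 298} 308

\bibitem{Danilishin06} Danilishin S L and Khalili F Ya 2006 {\it Phys. Rev.} D
{\bf 73} 022002 (arXiv:gr-qc/0508022)

\bibitem{Rehbein07} Rehbein H, M\"uller-Ebhardt H, Somiya K, Li C, Schnabel R,
Danzmann K and Chen Y 2007 {\it Phys. Rev.} D {\bf 76} 062002
(arXiv:0705.2987)

\bibitem{Danilishin12} Danilishin S L and Khalili F Ya 2012 {\it Living Rev.
Relativ.} {\bf 15} 5

\bibitem{Tsang11} Tsang M, Wiseman H M and Caves C M 2011 {\it Phys. Rev.
Lett.} {\bf 106} 090401

\bibitem{Escher11} Escher B M, de Matos Filho R L and Davidovich L 2011
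{\it Nat. Phys.} {\bf 7} 406

\bibitem{Demkowicz12} Demkowicz-Dobrza\'nski R, Ko{\l}ody\'nski J and
Gu\c{t}\u{a} M 2012 {\it Nat. Commun.} {\bf 3} 1063

\bibitem{Rehbein05} Rehbein H, Harms J, Schnabel R and Danzmann K 2005
{\it Phys. Rev. Lett.} {\bf 95} 193001

\bibitem{Purdue02} Purdue P and Chen Y 2002 {\it Phys. Rev.} D {\bf 66} 122004

\bibitem{Khalili24} Khalili F Ya 2024 A new double-pass type of the optical
spring, arXiv:2403.17795

\bibitem{Gardner24} Gardner J W, Gefen T, Haine S A, Hope J J and Chen Y 2024
{\it Phys. Rev. Lett.} {\bf 132} 130801

\bibitem{Ding26} Ding J, Gardner J W, Gefen T and Chen Y 2026 Gaussian quantum
metrology with realistic linear sensors, arXiv:2606.29616

\end{thebibliography}

\end{document}
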